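\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\textnormal{d}}
\newcommand{\eu}{\textnormal{e}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Pf}{\mathbb{P}_f}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Dg}{\mathcal{D}\gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\infspec}{inf\, spec}

\begin{document}

\title[Concavity of the polaron energy]{Concavity of the polaron energy without complete monotonicity and without ground states}
\author{Claude}
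\date{Autonomous unpublished manuscript}


\begin{abstract}
For polaron-type models satisfying a complete monotonicity condition, Desio and Seiringer proved that the ground state energy $E_0(P)$ is concave in $|P|^2$, and strictly so wherever a ground state exists. We show what happens when either hypothesis is dropped. For every reflection-symmetric model we prove a parallelogram inequality for $E_0$. It implies that the effective mass $m$ exists and that $E_0(P)-|P|^2/(2m)$ is concave in $P$. If there is a spectral gap at $P=0$, then $E_0$ is strictly concave in $|P|^2$ near the origin, and an example shows that this can fail further out. Under the complete monotonicity condition, we prove strict concavity on the whole range where $E_0$ is not constant. For the massless Nelson model, which has no ground states, this covers all momenta.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

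A particle that is linearly coupled to a Bose field is described, at fixed total momentum $P\in\R^d$, by the operator
\begin{equation}\label{ham}
\HH(P)=|P-\Pf|^2+\di\Gamma(\omega)+\Phi(v)
\end{equation}
on the symmetric Fock space $\mathfrak F_{\rm s}(L^2(\R^d))$. We use the conventions of \cite{DS}: $\Pf=\di\Gamma(k)$, $\Phi(v)=a^\dagger(v)+a(v)$, and $\Omega$ is the vacuum. The standard examples in $d=3$ are the Fr\"ohlich model, with $\omega\equiv1$ and $v$ proportional to $\sqrt\alpha\,|k|^{-1}$, and the Nelson model, with $\omega=(|k|^2+m_0^2)^{1/2}$ and $v$ proportional to $\omega^{-1/2}$ times an ultraviolet cutoff. The following is assumed throughout.

\begin{assumption}\label{ass1}
The functions $\omega$ and $|v|$ are measurable and even, $0<\omega<\infty$ almost everywhere, and $v=v_1+v_2$ with
\[
\int_{\R^d}\frac{|v_1|^2}{\omega}\,\di k<\infty,\qquad \int_{\R^d}\frac{|v_2|^2}{|k|^2}\Big(1+\frac1\omega\Big)\di k<\infty .
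\]
\end{assumption}

By the method of Lieb and Yamazaki \cite{LY}, see \cite[App.~A]{DS}, $\Phi(v)$ is then infinitesimally form-bounded relative to the first two terms of \eqref{ham}, with constants independent of $P$. We are interested in
\[
F_t(P)=\langle\Omega|\eu^{-t\HH(P)}\Omega\rangle,\qquad E_0(P)=\infspec\HH(P),\qquad \cE(P)=E_0(P)-E_0(0).
\]
When $\omega$ and $|v|$ are radial, we write $\cE(P)=h(|P|^2)$.

For the Fr\"ohlich model, Polzer \cite{Pol23} proved that $h$ is concave. The resulting bound $\cE(P)\le|P|^2/(2m)$, with $m$ the effective mass, is used in the proof of the Landau--Pekar formula \cite{BS}. Desio and Seiringer \cite{DS} extended concavity to all models with the following property.

\begin{assumption}\label{ass2}
The functions $\omega$ and $v$ are radial, and for all $r,s>0$ the integral $\int|v(k)|^2\eu^{-r|P-k|^2-s\omega(k)}\di k$ is a completely monotone function of $|P|^2$.
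\end{assumption}

They showed that $F_t$ is then completely monotone in $|P|^2$, that $h$ is concave, and that for $v\not\equiv0$ it is strictly concave on the set where $\HH(P)$ has a ground state. Since then, Polzer \cite{Pol26} has obtained lower bounds on $\cE$ under a similar assumption, and Schmidt \cite{Sch} has proved that $\cE(P)=1$ for large $|P|$ in the Fr\"ohlich model.

Both hypotheses in the result of \cite{DS} are restrictive. Assumption~\ref{ass2} forces $|v|^2\eu^{-s\omega}$ to be a superposition of Gaussians (Lemma~\ref{lem:mix}). This excludes every compactly supported cutoff, and also the Bogoliubov--Fr\"ohlich model of an impurity in a condensate, whose form factor vanishes at $k=0$. The statement on strictness is empty for the massless Nelson model, which has no ground states \cite{Dam}.

Our first result needs neither Assumption~\ref{ass2} nor radial symmetry.

\begin{theorem}\label{thm:1}
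Under Assumption~\ref{ass1}, the following holds.

\noindent (a) Let $(\tilde v,\tilde\omega)$ also satisfy Assumption~\ref{ass1}, with $|\tilde v|\ge|v|$ and $\tilde\omega\le\omega$ (equality is allowed). Then, for every $t>0$, the kernel
\[
(P,Q)\mapsto\tilde F_t(P+Q)\,F_t(P-Q)
\]
is positive semi-definite. Moreover, $\tilde\cE\le\cE$.

\noindent (b) For all $P,Q\in\R^d$,
\begin{equation}\label{par}
\cE(P+Q)+\cE(P-Q)\le2\cE(P)+2\cE(Q).
\end{equation}
The limit $q(P)=\lim_{s\to0}s^{-2}\cE(sP)$ exists and is a quadratic form with $0\le\cE(P)\le q(P)\le|P|^2$. The function $E_0-q$ is concave on $\R^d$.

\noindent (c) Suppose that $v\not\equiv0$ and that $E_0(0)$ is isolated in the spectrum of $\HH(0)$. Then, for every unit vector $e$, the function $u\mapsto E_0(\sqrt u\,e)$ is analytic near $u=0$ and has a strictly negative second derivative there. Moreover, $\cE(P)<q(P)$ for all $P\ne0$.
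\end{theorem}

It is elementary that $E_0(P)-|P|^2$ is concave. Part (b) says that the bare mass can be replaced by the effective mass here, and no smaller quadratic form than $q$ can have this property. The gap required in (c) is known to exist for massive fields under mild regularity conditions \cite{Spohn,Mol}. In the radial case we define $m\in[\frac12,\infty]$ by $q(P)=|P|^2/(2m)$.

\begin{corollary}\label{cor}
Let Assumption~\ref{ass1} hold, with $\omega$ and $|v|$ radial.

\noindent (a) We have $h(u)\le u/(2m)$. If $d\ge2$, then $h(u+u')\le h(u)+h(u')$.

\noindent (b) The effective mass is non-decreasing in $|v|$ and non-increasing in $\omega$.

\noindent (c) For all $P,k\in\R^d$, we have $E_0(P)-E_0(P-k)\le|P||k|/m$.
\end{corollary}

If $\omega(k)\ge c|k|$, part (c) gives $E_0(P-k)+\omega(k)>E_0(P)$ for $k\neq0$ and $|P|<mc$. This is Landau's stability criterion with the effective mass; compare \cite{HL}, where ground states are constructed in the range given by the bare mass. For the Fr\"ohlich model, monotonicity of $m$ in $\alpha$ was proved in \cite{BMSV}.

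The proof of Theorem~\ref{thm:1}(a) applies the duplication of variables of Ginibre \cite{Gin} to the Dyson expansion of \cite{DS}. Inequality \eqref{par} is the analogue of an inequality of Regev and Stephens-Davidowitz for Gaussian sums over lattices \cite{RSD}. From their work we also take the idea of deducing bounds on the Hessian and on the fourth cumulant. The strict inequality in (c) requires a further argument, since it must survive the limit $t\to\infty$.

One might hope that $h$ is globally concave for every radial model. This is false, even under the hypotheses of Theorem~\ref{thm:1}(c).

\begin{theorem}\label{thm:2}
Let $d\le3$ and $\omega\equiv1$. There is a radial $v\in C_c^\infty(\R^d)$ such that $E_0(0)$ is an isolated eigenvalue and $h(16)<1\le h(4)$. Moreover, $h$ fails to be concave on an interval of values of $|P|^2$ throughout which $\HH(P)$ has an isolated ground state.
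\end{theorem}

Under Assumption~\ref{ass2}, on the other hand, the ground state hypothesis can be removed entirely. We write $h'$ for the right derivative.

\begin{theorem}\label{thm:3}
Let Assumptions~\ref{ass1} and~\ref{ass2} hold, with $v\not\equiv0$. For every $u_0>0$ there is a $c>0$ such that
\begin{equation}\label{diffineq}
h'(u_1)-h'(u_2)\ge c\,(u_2-u_1)\,h'(u_2)^4\qquad\text{for }0\le u_1<u_2<u_0 .
\end{equation}
Consequently, there is a $P_c\in[0,\infty]$ such that $h$ is strictly increasing and strictly concave for $u\le P_c^2$, and constant for $u\ge P_c^2$. If $\HH(P)$ has a ground state, then $|P|\le P_c$. If $\inf_k\omega(k)/|k|>0$, then $P_c=\infty$.
\end{theorem}

The range of strict concavity in Theorem~\ref{thm:3} is the largest possible, and it contains the one in \cite{DS}. For the Nelson model with a Gaussian cutoff, massive or massless, $h$ is strictly concave on all of $[0,\infty)$. For the Fr\"ohlich model, $P_c$ is finite by \cite{Sch} and is the first value of $|P|$ at which $\cE=1$. Theorem~\ref{thm:1}(a) then shows that $P_c$ is non-decreasing in $\alpha$.

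We do not obtain a necessary and sufficient condition for global concavity of $h$. In particular, this remains open for the Nelson model with a sharp cutoff.

\section{Doubling the Dyson Expansion}\label{sec:double}

Fix $t>0$. A \emph{line} is a pair $x=(I,k)$ consisting of an interval $I=(s_-,s_+)\subset(0,t)$ and a momentum $k\in\R^d$. We put $\di x=\di s_-\di s_+\di k$ and
\[
J(x)=|v(k)|^2\eu^{-|I|\omega(k)} .
\]
A \emph{diagram} is a finite family $\gamma=\{x_1,\dots,x_n\}$ of lines, and we write
\begin{equation}\label{LP}
\int G(\gamma)\,\Dg=\sum_{n\ge0}\frac1{n!}\int G(\{x_1,\dots,x_n\})\,\di x_1\cdots\di x_n .
\end{equation}
With $J^\gamma=\prod_jJ(x_j)$ and $K_\gamma=\sum_jk_j\one_{I_j}$, the convergent expansion of \cite[Thm.~1(a)]{DS} reads
\begin{equation}\label{dyson}
F_t(P)=\int J^\gamma\exp\Big(-\int_0^t|P-K_\gamma(s)|^2\di s\Big)\Dg .
\end{equation}
In \cite{DS} it is written as a sum over Wick pairings of integrals over a simplex. The order of the $2n$ endpoints gives the pairing, and their spacings give the point in the simplex; see also \cite[Sect.~3]{Pol26}.

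A time $s$ is a \emph{cut} of $\gamma$ if it lies in none of the intervals $I_j$. The integrand in \eqref{dyson} factorizes at a cut, so the diagrams with a cut at $s$ contribute $F_s(P)F_{t-s}(P)$.

Let $S=\{k:v(k)\ne0\}$. The subspace $\mathfrak F_{\rm s}(L^2(S))$ reduces $\HH(P)$, and we denote by $E_S(P)$ the bottom of the spectrum on it. The following facts are standard, and are proved in Appendix~\ref{app} for completeness.

\begin{lemma}\label{lem:PF}
(a) $E_S(P)=-\lim_{t\to\infty}t^{-1}\ln F_t(P)$.

\noindent (b) $E_0(P)\ge E_0(0)$, and $E_0(P)\ge\min\{E_S(P),\,E_0(0)+\inf\omega\}$.

\noindent (c) Suppose that $E_0(P)$ is an eigenvalue, and that either $P=0$ or $v\neq0$ almost everywhere. Then it is simple, its normalized eigenvector $\psi$ satisfies $Z:=|\langle\Omega|\psi\rangle|^2>0$, and
\begin{equation}\label{Zbound}
Z\,\eu^{-sE_0(P)}\le F_s(P)\le\eu^{-sE_0(P)}\qquad\text{for }s\ge0.
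\end{equation}
\end{lemma}

We now multiply two copies of \eqref{dyson}. For $\eps\in\{\pm1\}^n$, let
\[
A_P(\gamma,\eps)=\exp\Big(-\frac12\int_0^t\Big|2P-\sum\nolimits_j\eps_jk_j\one_{I_j}(s)\Big|^2\di s\Big).
\]

\begin{lemma}\label{lem:prod}
In the setting of Theorem~\ref{thm:1}(a), let $J_{+1}=\tilde J$ and $J_{-1}=J$. Then
\begin{equation}\label{prod}
\tilde F_t(P+Q)F_t(P-Q)=\int2^{-n}\sum_{\eps,\eps'\in\{\pm1\}^n}A_P(\gamma,\eps)A_Q(\gamma,\eps')\prod_{j=1}^nJ_{\eps_j\eps_j'}(x_j)\,\Dg .
\end{equation}
\end{lemma}

\begin{proof}
All terms are non-negative and can be rearranged freely. A pair of diagrams, one from each factor, is the same as a single diagram $\gamma$ together with labels $\tau\in\{\pm1\}^n$, where $\tau_j=+1$ if $x_j$ comes from $\tilde F_t$. The sum over labels supplies the binomial coefficients needed in \eqref{LP}. Since
\[
|P+Q-K|^2+|P-Q-K'|^2=\tfrac12|2P-K-K'|^2+\tfrac12|2Q-K+K'|^2,
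\]
the left side of \eqref{prod} equals
\[
\int\sum_\tau A_P(\gamma,(1,\dots,1))\,A_Q(\gamma,\tau)\prod_jJ_{\tau_j}(x_j)\,\Dg .
\]
The functions $J_{\pm1}$ are even in $k$. We may therefore substitute $k_j\to\eps_jk_j$ and average over $\eps\in\{\pm1\}^n$. Setting $\eps_j'=\eps_j\tau_j$ gives \eqref{prod}.
\end{proof}

The same formula yields a lower bound on the fourth cumulant that is linear in $t$.

\begin{lemma}\label{lem:four}
Suppose that $v\not\equiv0$ and that $E_0(0)$ is an eigenvalue of $\HH(0)$. For a unit vector $e$, let $\ell_t(p)=\ln F_t(pe)$. There is a $c>0$ such that $\ell_t^{(4)}(0)\ge ct$ for all $t\in\mathbb N$.
\end{lemma}

\begin{proof}
Let $\langle\,\cdot\,\rangle_\gamma$ be the average over $\eps$ with weights proportional to $A_0(\gamma,\eps)$. It is invariant under $\eps\to-\eps$. With $Y=\sum_j\eps_j|I_j|\,e\cdot k_j$, we have
\[
A_{pe}(\gamma,\eps)=A_0(\gamma,\eps)\,\eu^{-2tp^2+2pY}.
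\]
By \eqref{prod} with $\tilde J=J$,
\[
\mathbf P_t=F_t(0)^{-2}\,2^{-n}\Big(\sum\nolimits_\eps A_0(\gamma,\eps)\Big)^2J^\gamma\,\Dg
\]
is a probability measure on diagrams, and
\[
\eu^{2t(p^2+p'^2)}\,\frac{F_t((p+p')e)\,F_t((p-p')e)}{F_t(0)^2}=\Ex_t\big[\langle\cosh2pY\rangle_\gamma\langle\cosh2p'Y\rangle_\gamma\big].
\]
The right side is a power series with non-negative coefficients that converges for all real $p,p'$. Taking logarithms and comparing the coefficients of $p^2p'^2$, we find
\begin{equation}\label{four}
\ell_t^{(4)}(0)=8\Var_t\chi,\qquad\chi(\gamma)=\langle Y^2\rangle_\gamma .
\end{equation}

At a cut, both $A_0$ and $\mathbf P_t$ factorize. The signs on the two sides are then independent and symmetric, so $\chi$ is the sum of its values on the two pieces. Let $\mathcal T$ be the set of cuts in $\{0,1,\dots,t\}$. Given $\mathcal T$, the pieces of $\gamma$ between consecutive points of $\mathcal T$ are independent, and a piece of length one has law $\mathbf P_1$. The variance is at least the expected conditional variance, hence
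\[
\Var_t\chi\ge\Var_1\chi\,\sum_{i=0}^{t-1}\mathbf P_t(i,i+1\in\mathcal T).
\]
By \eqref{Zbound},
\[
\mathbf P_t(i,i+1\in\mathcal T)=\Big(\frac{F_i(0)F_1(0)F_{t-i-1}(0)}{F_t(0)}\Big)^2\ge Z^6 .
\]
Finally, $\chi$ vanishes on the empty diagram and is positive on almost every diagram with one line. Both events have positive probability, so $\Var_1\chi>0$.
\end{proof}

\section{Fluctuations of the Effective Resistance}\label{sec:net}

In this section Assumption~\ref{ass2} holds and $v\not\equiv0$. The momenta in \eqref{dyson} can then be integrated out. The resulting Gaussian representation goes back to \cite{MV}; see \cite{Pol23,Pol26} for the dependence on $P$. Our aim is a lower bound on its fluctuations that uses no renewal structure.

\begin{lemma}\label{lem:mix}
There are non-zero measures $\mu_s$ on $[0,\infty)$, depending measurably on $s>0$, such that
\[
|v(k)|^2\eu^{-s\omega(k)}=\int\eu^{-\rho|k|^2}\mu_s(\di\rho)\qquad\text{for almost every }k.
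\]
In particular, $v\ne0$ almost everywhere. For large $\rho_0$, the number $M=\int_1^2\mu_s([0,\rho_0])\,\di s$ is positive and finite.
\end{lemma}

\begin{proof}
By Assumption~\ref{ass1}, $(1+|k|^2)^{-1}|v|^2\eu^{-s\omega}$ is integrable. Multiplied by $(r/\pi)^{d/2}$, the integrals in Assumption~\ref{ass2} therefore converge almost everywhere to $|v|^2\eu^{-s\omega}$ as $r\to\infty$. They are convex and non-increasing in $|P|^2$, so they converge locally uniformly on $(0,\infty)$, and the limit is completely monotone. Bernstein's theorem gives $\mu_s$.

The Laplace transform of $\mu_s$ is pointwise non-increasing in $s$. This implies measurability in $s$, as well as $\mu_s([0,\rho_0])\le\eu^{\rho_0}\int\eu^{-\rho}\mu_1(\di\rho)$ for $s\ge1$. Positivity of $M$ for large $\rho_0$ follows by monotone convergence.
\end{proof}

In the rest of this section, a line is a pair $x=(I,\rho)$, and in \eqref{LP} we replace $\di x$ by $\nu(\di x)=\di s_-\di s_+\,\mu_{|I|}(\di\rho)$. We write $\one_x=\one_I$, and we disregard the null set of diagrams in which two endpoints coincide. Define an operator $0\le\Pi_\gamma\le1$ on $L^2(0,t)$ by
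\begin{equation}\label{Pi}
\langle g|\Pi_\gamma g\rangle=\min_{y\in\R^n}\Big\{\Big\|g-\sum\nolimits_jy_j\one_{I_j}\Big\|^2+\sum\nolimits_j\rho_jy_j^2\Big\}
\end{equation}
for real $g$, and let $\sigma(\gamma)=\langle1|\Pi_\gamma1\rangle\in[0,t]$. This is the effective resistance of the wire $(0,t)$ when the endpoints of each $I_j$ are joined by a resistor $\rho_j$. For $u=|P|^2$, completing the square gives
\[
W_u(\gamma):=\int_{\R^{dn}}\exp\Big(-\int_0^t|P-K_\gamma|^2\di s-\sum\nolimits_j\rho_j|k_j|^2\Big)\di k_1\cdots\di k_n=W_0(\gamma)\,\eu^{-u\sigma(\gamma)},
\]
and $F_t(P)=\int W_u\,\Dg$. Let $\Ex$, $\Var$ and $\Cov$ refer to the probability measure $W_u\,\Dg/F_t(P)$. As a function of $u$, $h_t=-t^{-1}\ln F_t$ then satisfies
\begin{equation}\label{ht}
h_t'=t^{-1}\,\Ex\sigma,\qquad h_t''=-t^{-1}\Var\sigma .
\end{equation}

We need to know the effect of adding lines. For a fixed diagram $\gamma$, with $\Pi=\Pi_\gamma$, and for new lines $x=(I,\rho)$ and $y$, put
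\[
r_x=\rho+\langle\one_x|\Pi\one_x\rangle,\qquad b_x=\frac{\langle\one_x|\Pi1\rangle}{r_x},\qquad\kappa_{xy}=\langle\one_x|\Pi\one_y\rangle .
\]
Note that $r_x>0$, since indicator functions of intervals with distinct endpoints are linearly independent. We abbreviate $\gamma+x=\gamma\cup\{x\}$ and set $\lambda(x,\gamma)=W_u(\gamma+x)/W_u(\gamma)$.

\begin{lemma}\label{lem:add}
(a) $\sigma(\gamma+x)=\sigma(\gamma)-r_xb_x^2$ and $\lambda(x,\gamma)=(\pi/r_x)^{d/2}\eu^{ur_xb_x^2}$.

\noindent (b) $\lambda(x,\gamma)/\lambda(x,\gamma+y)\le\exp(2u\,b_xb_y\kappa_{xy})$.

\noindent (c) $|b_x|\le1$, and $|\Pi1|\le1$ almost everywhere on $(0,t)$.
\end{lemma}

\begin{proof}
Integrating first over the momenta of $\gamma$ gives
\[
W_u(\gamma+x)=W_u(\gamma)\int_{\R^d}\eu^{2r_xb_xP\cdot k-r_x|k|^2}\di k,
\]
which proves (a).

Minimizing over the last variable in \eqref{Pi} gives $\Pi_{\gamma+y}=\Pi-r_y^{-1}|\Pi\one_y\rangle\langle\Pi\one_y|$. The quantities $r_x',b_x'$ of the diagram $\gamma+y$ thus satisfy $r_x'\le r_x$ and $r_x'b_x'=r_xb_x-\kappa_{xy}b_y$. Hence
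\[
r_x'\,b_x'^{\,2}\ge\frac{(r_xb_x-\kappa_{xy}b_y)^2}{r_x}\ge r_xb_x^2-2b_xb_y\kappa_{xy},
\]
and (b) follows from (a).

For (c), it suffices to show that, for every interval $I=(s_-,s_+)$,
\begin{equation}\label{maxp}
|\langle1|\Pi\one_I\rangle|\le\langle\one_I|\Pi\one_I\rangle,
\end{equation}
since the right side is at most $|I|$. By continuity we may assume that all $\rho_j>0$. Then $\Pi^{-1}=1+\sum_j\rho_j^{-1}|\one_{I_j}\rangle\langle\one_{I_j}|$. Up to constants, $U(s)=\int_0^s\Pi\one_I$ is therefore the unique maximizer of
\[
2\big(U(s_+)-U(s_-)\big)-\int_0^t|U'|^2-\sum\nolimits_j\rho_j^{-1}\big(U(s_{j,+})-U(s_{j,-})\big)^2 .
\]
We have $U(s_+)-U(s_-)=\langle\one_I|\Pi\one_I\rangle\ge0$. Truncating $U$ to the range $[U(s_-),U(s_+)]$ does not decrease the functional, so $U$ already takes its values in this range. Thus $|U(t)-U(0)|\le U(s_+)-U(s_-)$, which is \eqref{maxp}.
\end{proof}

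\begin{lemma}\label{lem:var}
For every $u_0>0$ there is a $c>0$, depending only on $d$, $u_0$, $\rho_0$ and $M$, such that
\[
\Var\sigma\ge c\,t^{-3}(\Ex\sigma-2)_+^4\qquad\text{for all }t>2\text{ and }0\le u\le u_0 .
\]
\end{lemma}

\begin{proof}
We use a Cram\'er--Rao argument. Let $\cA$ be the set of lines with $1\le|I|\le2$ and $\rho\le\rho_0$. Then $\nu(\cA)\le Mt$, and $r_x\le\rho_0+2$ on $\cA$. Define
\[
\Theta(\gamma)=\sum_{x\in\gamma\cap\cA}\frac1{\lambda(x,\gamma\setminus\{x\})} .
\]
For $G\ge0$, the definition \eqref{LP} gives the Georgii--Nguyen--Zessin identity \cite{NZ}
\begin{equation}\label{GNZ}
\Ex\sum_{x\in\gamma}G(x,\gamma\setminus\{x\})=\Ex\int G(x,\gamma)\,\lambda(x,\gamma)\,\nu(\di x).
\end{equation}
In particular, $\Ex[\Theta H]=\Ex\int_\cA H(\gamma+x)\,\nu(\di x)$ for $H\ge0$. Taking $H=1$ and $H=\sigma$, we obtain $\Ex\Theta=\nu(\cA)$ and
\begin{equation}\label{cov}
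\Cov(\Theta,\sigma)=-\Ex\int_\cA r_xb_x^2\,\nu(\di x).
\end{equation}
Taking $H=\Theta$ and applying \eqref{GNZ} once more, we obtain
\begin{equation}\label{varT}
\Var\Theta=\Ex\int_\cA\frac{\nu(\di x)}{\lambda(x,\gamma)}+\Ex\iint_{\cA^2}\Big(\frac{\lambda(x,\gamma)}{\lambda(x,\gamma+y)}-1\Big)\nu(\di x)\nu(\di y).
\end{equation}

\emph{Upper bound on \eqref{varT}.} By Lemma~\ref{lem:add}(a), the first term is at most $((\rho_0+2)/\pi)^{d/2}Mt$. We have $|\kappa_{xy}|\le2$ on $\cA^2$ and $\eu^z-1\le z+\frac12z^2\eu^{|z|}$. By Lemma~\ref{lem:add}(b) and (c), the integrand of the second term is therefore at most
\[
2u\,b_xb_y\kappa_{xy}+2u^2\eu^{4u}\kappa_{xy}^2 .
\]
Consider the map $T:L^2(\cA,\nu)\to L^2(0,t)$ given by $Tf=\int_\cA f(x)\one_x\,\nu(\di x)$. Each line in $\cA$ has length at most $2$, and the lines in $\cA$ covering a given time have measure at most $2M$. The Schur test gives $\|T\|^2\le4M$. Hence
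\begin{align*}
\iint_{\cA^2}b_xb_y\kappa_{xy}\,\nu(\di x)\nu(\di y)&=\langle Tb|\Pi\,Tb\rangle\le4M^2t,\\
\iint_{\cA^2}\kappa_{xy}^2\,\nu(\di x)\nu(\di y)&=\int_\cA\|T^*\Pi\one_x\|^2\nu(\di x)\le8M^2t .
\end{align*}
Thus $\Var\Theta\le Ct$, where $C$ depends only on $d,u_0,\rho_0$ and $M$.

\emph{Lower bound on the modulus of \eqref{cov}.} Fix $\tau\in[1,2]$. The function $w=\int_0^{t-\tau}\one_{(s,s+\tau)}\di s$ satisfies $w\le\tau$ and $\int_0^t(\tau-w)=\tau^2$. Since $|\Pi1|\le1$,
\[
\int_0^{t-\tau}\langle\one_{(s,s+\tau)}|\Pi1\rangle\,\di s=\langle w|\Pi1\rangle\ge\tau\sigma-\tau^2\ge\tau(\sigma-2).
\]
By Cauchy--Schwarz, $\int_0^{t-\tau}\langle\one_{(s,s+\tau)}|\Pi1\rangle^2\di s\ge(\sigma-2)_+^2/t$. We now use $r_xb_x^2=\langle\one_x|\Pi1\rangle^2/r_x$, integrate over $\tau$ and $\rho$, and apply Jensen's inequality. This gives
\[
|\Cov(\Theta,\sigma)|\ge\frac M{\rho_0+2}\,\frac{(\Ex\sigma-2)_+^2}t .
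\]
The lemma follows from $\Cov(\Theta,\sigma)^2\le\Var\Theta\,\Var\sigma$.
\end{proof}

\section{Proof of the Main Results}

\subsection{Proof of Theorem~\ref{thm:1}(a) and (b)}
Since $\tilde J\ge J\ge0$, the $2\times2$ matrix $(J_{\eps\eps'}(x))_{\eps,\eps'=\pm1}$ is positive semi-definite for every line $x$. So are tensor products of such matrices. By \eqref{prod}, the kernel in (a) is positive semi-definite. Its $2\times2$ minor at the points $(P\pm Q)/2$ gives
\begin{equation}\label{minor}
\tilde F_t(P)^2F_t(Q)^2\le F_t(0)^2\,\tilde F_t(P+Q)\,\tilde F_t(P-Q).
\end{equation}
If $v\ne0$ almost everywhere, Lemma~\ref{lem:PF}(a) turns this into
\begin{equation}\label{mixed}
\tilde\cE(P+Q)+\tilde\cE(P-Q)\le2\tilde\cE(P)+2\cE(Q).
\end{equation}

In general, we first remove the phases of $v$ and $\tilde v$ by second-quantized unitaries, so that $v,\tilde v\ge0$. We then replace them by $v_\eta=\max\{v,\eta w\}$ and $\tilde v_\eta=\max\{\tilde v,\eta w\}$, where $w^2=\min\{\tilde\omega,1\}\eu^{-|k|^2}$ and $\eta>0$. These satisfy all our hypotheses, and
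\[
\pm\Phi(v_\eta-v)\le\eta\,\di\Gamma(\omega)+\eta\int\frac{w^2}\omega\,\di k\le\eta\,(2\HH(P)+C).
\]
The same holds for the second model. The energies thus converge as $\eta\to0$, and \eqref{mixed} holds in general. All functions of $P$ involved are even. Taking $P=0$ gives $\tilde\cE\le\cE$, and taking two equal models gives \eqref{par}.

The function $\cE(P)-|P|^2$ is an infimum of affine functions, hence concave. It is also even, so $\cE$ is continuous and $\cE(P)\le|P|^2$. By Lemma~\ref{lem:PF}(b), $\cE\ge0$. By \eqref{par}, $n\mapsto\cE(nP)-n^2\cE(P)$ is concave on $\mathbb Z$. It vanishes at $0$ and $1$, and therefore
\begin{equation}\label{nsq}
\cE(nP)\le n^2\cE(P)\qquad\text{for }n\in\mathbb N.
\end{equation}
For $r>0$ and $n=\lfloor r/s\rfloor$, we obtain
\[
s^{-2}\cE(sP)\ge(ns)^{-2}\cE(nsP)\to r^{-2}\cE(rP)\qquad\text{as }s\downarrow0 .
\]
Hence $q(P)$ exists and equals $\sup_{r>0}r^{-2}\cE(rP)$. In particular, $\cE(P)\le q(P)\le|P|^2$.

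The function $q$ is homogeneous of degree two and inherits \eqref{par}. Applying this inequality to the pair $(P+Q,P-Q)$ gives the reverse inequality. So $q$ obeys the parallelogram law and, being locally bounded, is a quadratic form. Finally,
\[
\cE(P+Q)+\cE(P-Q)-2\cE(P)\le2q(Q)=q(P+Q)+q(P-Q)-2q(P).
\]
The continuous function $\cE-q$ is thus midpoint concave, and hence concave. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:1}(c)}
The operators $\HH(pe)$, $p\in\mathbb C$, form a holomorphic family of type (B), so $\eu^{-\HH(pe)}$ is holomorphic in norm \cite[Ch.~VII, \S4 and Ch.~IX, \S2]{Kato}. At $p=0$ its largest eigenvalue is isolated. By Lemma~\ref{lem:PF}(c), it is simple and its eigenvector is not orthogonal to $\Omega$. Analytic perturbation theory gives, for $t\in\mathbb N$ and uniformly in a complex disc around $p=0$,
\[
F_t(pe)=Z(p)\,\eu^{-tE(p)}\big(1+O(\eu^{-\delta t})\big).
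\]
Here $\delta>0$, the functions $Z\ne0$ and $E$ are holomorphic, and $E(p)=E_0(pe)$ for real $p$.

It follows that $t^{-1}\ell_t\to-E$ uniformly on this disc, and Lemma~\ref{lem:four} gives $E^{(4)}(0)<0$. As $E$ is even, $u\mapsto E(\sqrt u)$ is analytic near $0$, and its second derivative at $0$ is $E^{(4)}(0)/12<0$. In particular, for $P\ne0$ and large $n$ we have $\cE(P/n)<q(P/n)$. By \eqref{nsq}, $\cE(P)<q(P)$. \hfill\qed

\subsection{Proof of Corollary~\ref{cor}}
Part (a) follows from $\cE\le q$, and from \eqref{par} with $P\perp Q$. Part (b) follows from $\tilde\cE\le\cE$.

For (c) we may assume $m<\infty$, since otherwise $\cE\equiv0$. By concavity of $\cE-q$, for each $P$ there is a $\xi\in\R^d$ such that
\[
0\le\cE(P+y)\le\cE(P)+\xi\cdot y+\frac{|y|^2}{2m}\qquad\text{for all }y\in\R^d.
\]
Minimizing over $y$ gives $|\xi|^2\le2\cE(P)/m$, and hence $\cE(P+y)^{1/2}\le\cE(P)^{1/2}+|y|/\sqrt{2m}$. So $\cE^{1/2}$ is Lipschitz with constant $(2m)^{-1/2}$, and
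\[
\cE(P)-\cE(P-k)\le2\,\cE(P)^{1/2}\frac{|k|}{\sqrt{2m}}\le\frac{|P||k|}m . 
\]
This completes the proof. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:2}}
Let $v$ be smooth, radial and supported in $\{4\le|k|\le4+\delta\}$, with $\|v\|_2=\frac1{10}$ and $\delta>0$ to be chosen. With $N=\di\Gamma(1)$ we have $\pm\Phi(v)\le\frac1{10}(N+1)$, so
\begin{equation}\label{crude}
\HH(P)\ge|P-\Pf|^2+\tfrac9{10}N-\tfrac1{10}.
\end{equation}
Testing with $\Omega$ gives $-\frac1{10}\le E_0(0)\le0$, while the right side of \eqref{crude} is at least $\frac45$ on $\Omega^\perp$. By the min-max principle, $E_0(0)$ is an isolated eigenvalue. Its eigenvector has $\langle N\rangle\le\frac19$ by \eqref{crude}, so $Z\ge\frac89$.

Let $|P|=2$. On $\mathfrak F_{\rm s}(L^2(S))$ we have $|P-\Pf|^2\ge4$ in the sectors $N\le1$. So \eqref{crude} gives $E_S(P)\ge\frac{17}{10}$, and Lemma~\ref{lem:PF}(b) gives $h(4)\ge1$.

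Now let $|P|=4$, and suppose that $E_0(P)\ge z_0:=E_0(0)+1$. We derive a contradiction by the mechanism that produces binding in low dimensions in \cite{Spohn}. In \eqref{dyson}, keep only the diagrams whose maximal intervals (with respect to inclusion) are pairwise disjoint. The lines inside a maximal line $(I,k)$ form an arbitrary diagram on $I$, and they sum to $F_{|I|}(P-k)$. For $z<z_0$, taking the Laplace transform gives
\[
\infty>\int_0^\infty\eu^{zt}F_t(P)\,\di t\ge\sum_{n\ge0}\frac{\Sigma(z)^n}{(16-z)^{n+1}},
\]
where
\[
\Sigma(z)=\int_0^\infty\int_{\R^d}\eu^{(z-1)s}|v(k)|^2F_s(P-k)\,\di k\,\di s .
\]
Hence $\Sigma(z)<16-z$. Inequality \eqref{minor} at $P=0$, applied with the uncoupled model as the smaller one, shows that $F_s(Q)\ge\eu^{-s|Q|^2}F_s(0)$. Using \eqref{Zbound} and letting $z\uparrow z_0$, we find
\[
\frac89\int\frac{|v(k)|^2}{|P-k|^2}\,\di k\le16 .
\]
For $d\le3$, the average of $|P-k|^{-2}$ over the sphere $|k|=r$ tends to infinity as $r\downarrow4$. (For $d=3$ it equals $\frac1{8r}\ln\frac{r+4}{r-4}$.) The last inequality therefore fails for small $\delta$, and $h(16)<1$.

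For $\omega\equiv1$ and $v\in L^2$, the essential spectrum of $\HH(P)$ begins at $E_0(0)+1$ \cite{Spohn,Mol}. So there is an isolated ground state whenever $h(|P|^2)<1$. Let $\mathcal I$ be the component of $\{h<1\}$ containing $16$. Its left endpoint is at least $4$, and $h=1$ there. If $h$ were concave on $\mathcal I$, it would decrease at least linearly to the right of $16$. Then $\mathcal I$ would be unbounded and $h\to-\infty$, which contradicts $h\ge0$. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:3}}
By \eqref{ht}, $h_t$ is concave and non-decreasing. By Lemmas~\ref{lem:PF}(a) and~\ref{lem:mix}, $h_t\to h+E_0(0)$ pointwise. Lemma~\ref{lem:var} states that $-h_t''\ge c\,(h_t'-2/t)_+^4$ on $[0,u_0]$. Since $h_t'$ is non-increasing, integration gives
\[
h_t'(u_1)-h_t'(u_2)\ge c\,(u_2-u_1)\big(h_t'(u_2)-2/t\big)_+^4 .
\]
Derivatives of concave functions converge wherever the limit is differentiable. This proves \eqref{diffineq} for almost all $u_1,u_2$, and right-continuity of $h'$ extends it to all of them.

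Let $P_c^2=\inf\{u:h'(u)=0\}$, with $\inf\emptyset=\infty$. By \eqref{diffineq}, $h'$ is positive and strictly decreasing on $[0,P_c^2)$, and it vanishes afterwards.

Suppose that $\HH(P)$ has a ground state, with $u=|P|^2>0$. We argue as in \cite{Pol26}. By \eqref{Pi}, $\sigma(\gamma)$ is at least the Lebesgue measure of the set of cuts of $\gamma$. Hence, by \eqref{Zbound},
\[
h_t'(u)\ge\frac1t\int_0^t\frac{F_s(P)F_{t-s}(P)}{F_t(P)}\,\di s\ge Z^2 .
\]
The left derivative of $h$ at $u$ is thus positive, so $|P|\le P_c$.

Finally, suppose that $\omega(k)\ge c_0|k|$ with $c_0>0$. The form bound on $\Phi(v)$ is uniform in $P$, so
\[
\HH(P)\ge\tfrac12\big(|P-\Pf|^2+c_0|\Pf|\big)-C\ge\tfrac12c_0|P|-C' .
\]
Hence $h$ is unbounded, and $P_c=\infty$. \hfill\qed

\begin{remark}
The properties of $\cE$ from which Theorem~\ref{thm:1}(b) and Corollary~\ref{cor}(a),(c) were deduced are stable under pointwise limits. These statements therefore persist when an ultraviolet cutoff is removed by subtracting a constant independent of $P$. In the Nelson model, a factor $\eu^{-\eta|k|^2}$ in $v$ only shifts $\mu_s$ by $2\eta$. The constant in Lemma~\ref{lem:var} can then be chosen uniformly as $\eta\to0$, so \eqref{diffineq} also holds for the renormalized Nelson model.
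\end{remark}

\appendix
\section{The Perron--Frobenius Argument}\label{app}

We prove Lemma~\ref{lem:PF}; compare \cite{Gross,Miyao}. After a unitary transformation fixing $\Omega$, we may assume $v=-|v|$. Let $H$ be the restriction of $\HH(P)$ to $\mathfrak F_{\rm s}(L^2(S))$. Its free part $H_0$ is a multiplication operator, and the interaction has a non-positive kernel. Replacing $\psi$ by $|\psi|$ therefore does not increase the quadratic form, and $\eu^{-tH}$ preserves positivity \cite[Thm.~XIII.50]{RS4}.

For large $\zeta$, the vector $\Psi=(H+\zeta)^{-1}\Omega$ is non-negative and has a positive vacuum component. Testing its equation against non-negative functions gives $(H_0+\zeta)\Psi\ge a^\dagger(|v|)\Psi$ pointwise. By induction on the particle number, $\Psi>0$ almost everywhere. The vectors $\phi$ with $|\phi|\le C\Psi$ for some $C$ are thus dense, and they satisfy
\[
\langle\phi|\eu^{-tH}\phi\rangle\le C^2\langle\Psi|\eu^{-tH}\Psi\rangle\le C'F_t(P).
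\]
So the support of the spectral measure of $\Omega$ reaches down to $E_S(P)$, which proves (a).

If $v\in L^2$, then $J$ is integrable. Let $B$ be a Brownian motion with generator $\Delta$. Writing the exponential in \eqref{dyson} as the characteristic function of $\int(P-K_\gamma)\cdot\di B$ and summing, we obtain
\[
F_t(P)=\Ex\Big[\eu^{\textnormal{i}P\cdot B_t}\exp\Big(\int J(x)\cos\big(k\cdot(B_{s_+}-B_{s_-})\big)\di x\Big)\Big]\le F_t(0).
\]
This inequality extends to general $v$ by monotone convergence in \eqref{dyson}. Hence $E_S(P)\ge E_S(0)$. On the sector with $n\ge1$ bosons outside $S$, the operator $\HH(P)$ is a direct integral of operators bounded below by $E_S(P-\sum_jk_j)+\sum_j\omega(k_j)$. This proves (b), together with $E_0(0)=E_S(0)$.

Since $\omega>0$ almost everywhere, the same bound shows that every ground state of $\HH(0)$ lies in $\mathfrak F_{\rm s}(L^2(S))$. In both cases of (c), a ground state $\psi$ is therefore a ground state of $H$, and so is $|\psi|$. Then
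\[
|\langle\Omega|\psi\rangle|=\langle\Omega\,|\,|\psi|\rangle=(E_S(P)+\zeta)\,\langle\Psi\,|\,|\psi|\rangle>0 .
\]
No ground state is orthogonal to $\Omega$, so the eigenvalue is simple. The bounds \eqref{Zbound} follow from the spectral theorem. \hfill\qed

\end{document}
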